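\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{runexa}{Running example part}
\numberwithin{equation}{section}

\newcommand{\m}{\mathbf}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ld}{\backslash}
\newcommand{\step}[2]{\langle #1\mapsto #2\rangle}
\newcommand{\Down}{\mathrm{Down}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Ran}{\mathsf{Ran}}
\newcommand{\hd}{\mathsf{q}}
\newcommand{\ct}{\mathsf{z}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{Deciding Equations beyond the Time Warp Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Residuated lattices, Time warps, Weakening relations, Undecidability, Decision procedures}

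\begin{abstract}
The time warp algebra is a fully distributive involutive residuated lattice with a decidable equational theory. In this paper, we investigate how far this decidability extends. We prove that the varieties of fully distributive residuated lattices and of fully distributive involutive residuated lattices both have undecidable equational theories. The first result holds already for time warps that grow along a finitely branching tree. We also answer, for posets, a question of van Gool, Guatto, Metcalfe, and Santschi: if the down-sets of a countable poset form a lattice with a decidable first-order theory, then its algebra of monotone relations has a decidable equational theory exactly when the poset has finite width.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{time warp} is a join-preserving map on the ordinal $\omega^+=\omega\cup\{\omega\}$. Guatto~\cite{Gua18} introduced these maps as gradings for a type modality that records how quickly a program produces its data. A type checker for such a modality has to compare gradings, and hence to decide equations between them. Van Gool, Guatto, Metcalfe, and Santschi~\cite{GGMS24} showed that this is possible: the residuated lattice $\m W$ of all time warps, which also carries an involution, has a decidable equational theory.

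Their proof starts from the fact that $\m W$ is \emph{fully distributive}. That is, its lattice is distributive and it satisfies
\[
x(y_1\wedge y_2)z\approx xy_1z\wedge xy_2z.
\]
These laws hold whenever a set of order-preserving maps on a chain is closed under composition and the pointwise lattice operations. Several neighbouring results suggest that they might be decidable in their own right. The equational theory is decidable for distributive residuated lattices, with or without an involution~\cite{Koz09,Koz11}. It is decidable for distributive $\ell$-monoids, which obey the same laws but have no residuals~\cite{CGMS22}. It is also decidable for fully distributive varieties such as $\ell$-groups~\cite{HM79}, distributive $\ell$-pregroups~\cite{GG24}, and certain knotted varieties~\cite{CG17}.

The closest undecidability theorems depend on features that are absent here. Chvalovsk\'y and Hor\v c\'ik~\cite{CH16} use the contraction law $x\le x^2$, and Galatos and St.~John~\cite{GS22} use expansive laws such as $x\le x^2\vee x^3$. These fail in $\m W$. The recent theorem of Galatos, Jipsen, Knudstorp, and Ramanayake~\cite{GJKR26} on distributive residuated lattices requires an additional negation satisfying $x\wedge\neg x\approx\bot$. To our knowledge, the decision problem for full distributivity itself has not been settled.

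In this paper, we prove that \emph{the equational theory of fully distributive residuated lattices is undecidable, and so is that of fully distributive involutive residuated lattices}. The two results have different proofs, and each uses just one consequence of the axioms. The first uses $x\le\e\vee x^2$, where $\e$ is the monoid unit. The second uses the prelinearity law $\e\le(x/y)\vee(y/x)$. Each proof therefore applies to a whole interval of varieties.

There is a second natural way to generalize $\m W$. This algebra is isomorphic to the algebra $\Mon(\omega)$ of monotone relations, or weakening relations, on $\omega$, and such an algebra $\Mon(P)$ exists for every poset $P$ (see, e.g.,~\cite{JS23}). The last question raised in~\cite{GGMS24} is whether the decision procedure extends to distributors over other well-behaved categories; for a poset $P$, these form $\Mon(P)$. We show that \emph{for posets, the dividing line is finite width}. If $P$ has arbitrarily large finite antichains, then the equational theory of $\Mon(P)$ is undecidable. If $P$ is countable and has finite width, then this theory reduces to the first-order theory of the lattice of down-sets of $P$. The case $P=\omega$ is the decidability theorem of~\cite{GGMS24}.

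\subsection*{Overview of the paper}

Section~\ref{sec:algebras} introduces the algebras and the laws used later.

In Section~\ref{sec:copying}, we reduce Post's correspondence problem to the equational theory of fully distributive residuated lattices (Theorem~\ref{thm:fd}). All the counterexamples lie in one algebra, which consists of the order-preserving maps from a tree to $\m W$.

In Section~\ref{sec:prelinear}, we treat the involutive case (Theorem~\ref{thm:inv}), starting from an orderable group with an undecidable word problem due to Bludov and Glass~\cite{BG12}.

In Section~\ref{sec:width}, we prove the dichotomy for monotone relations (Theorem~\ref{thm:width}). We deduce that, for each $k$, the equations valid over all posets of width at most $k$ form a decidable set. Section~\ref{sec:concluding} records some consequences and open problems.

\section{Algebras of Time Warps and Relations}\label{sec:algebras}

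A \emph{residuated lattice} is a structure $\langle L,\wedge,\vee,\cdot,\ld,/,\e\rangle$ consisting of a lattice, a monoid, and two operations satisfying
\[
b\le a\ld c\iff ab\le c\iff a\le c/b.
\]
Its multiplication distributes over all existing joins. Conversely, a monoid structure on a complete lattice has residuals if it distributes over arbitrary joins. We refer to~\cite{BT03,MPT23} for these facts, and regard $s\le t$ as the equation $s\wedge t\approx s$. We call a residuated lattice \emph{prelinear} if it satisfies $\e\le(x/y)\vee(y/x)$. Every residuated chain is prelinear and fully distributive.

As in~\cite{GGMS24}, an \emph{involutive} residuated lattice has, in addition, an order-reversing involution $'$ such that $a\ld b=(b'a)'$ and $b/a=(ab')'$. To construct one, it suffices to give a lattice, a monoid, and an order-reversing involution satisfying
\begin{equation}\label{eq:inv}
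a\le b'\iff ab\le\e'.
\end{equation}
Indeed, \eqref{eq:inv} implies that $ab\le\e'$ is equivalent to $ba\le\e'$. Hence each of $ab\le c$, $a\le(bc')'$, and $b\le(c'a)'$ is equivalent to $abc'\le\e'$.

\begin{lem}\label{lem:laws}
Let $\m L$ be a residuated lattice and $a\in L$.
\begin{enumerate}
\item[(a)] The element $t=a\ld a$ satisfies $\e\le t=tt$. It equals $a$ if $\e\le a=aa$, and it is the greatest element if $a$ is the least.
\item[(b)] If $\m L$ is fully distributive, then it satisfies $x\le\e\vee x^2$.
\item[(c)] If $\m L$ satisfies $x\le\e\vee x^2$, then it satisfies $x\le\e\vee x^{2^n}$ for each $n\in\omega$.
\item[(d)] If $\m L$ is fully distributive and involutive, then it is prelinear.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from residuation, and (c) follows by induction. For (b), we have
\[
a\le(\e\vee a)\wedge(\e\vee a)a=(\e\vee a)(\e\wedge a)=(\e\wedge a)\vee a(\e\wedge a)\le\e\vee a^2.
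\]
For (d), let $b\in L$ and $c=a\wedge b$. Then
\[
\e\le c/c=(ac'\wedge bc')'=(c/a)\vee(c/b)\le(b/a)\vee(a/b).\qedhere
\]
\end{proof}

We use (a) to bound products of arbitrary length: any product of elements below $t$ is below $t$. A similar device appears in~\cite{GJKR26}.

In the time warp algebra $\m W$, multiplication is composition, and joins and finite meets are computed pointwise. For $1\le m<\omega$ and $n\in\omega^+$, let $\step mn$ be the time warp with value $n$ on all arguments $k\ge m$ and value $0$ elsewhere. The least time warp $\bot$ is constantly $0$, and the greatest is $\top=\step1\omega$. Note that for any time warp $f$,
\begin{equation}\label{eq:top}
f\top\le\step1n\iff f(\omega)\le n.
\end{equation}

Given a finite alphabet $\Sigma$, order the set of words $\Sigma^*$ by the prefix relation. Let $W^\Sigma$ be the set of order-preserving maps $F\colon\Sigma^*\to W$, and write $F^w$ for the value of $F$ at $w$. This set contains the constant maps and is closed under pointwise composition, finite meets, and arbitrary joins. It therefore forms a fully distributive residuated lattice $\m W^\Sigma$. Its residuals are not computed pointwise: the value of $F\ld G$ at $w$ is constrained by the values of $F$ and $G$ at all extensions of $w$.

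Finally, let $P$ be a non-empty poset. A relation $R$ on $P$ is \emph{monotone} if $x_1\le x\mathrel Ry\le y_1$ implies $x_1\mathrel Ry_1$. The monotone relations form an involutive residuated lattice $\Mon(P)$ under intersection, union, and relational composition, with unit $\le$ and involution
\[
R'=\{(x,y)\mid(y,x)\notin R\}.
\]
The isomorphism $\Mon(\omega)\cong\m W$ is described in~\cite[Section~5]{GGMS24}.

\begin{lem}\label{lem:em}
For any poset $P$, the algebra $\Mon(P)$ satisfies $\e\le x\vee(\e\wedge x')$.
\end{lem}

\begin{proof}
Let $R$ be monotone and $x\le y$. If $(x,y)\notin R'$, then $x\le y\mathrel Rx\le y$, so $(x,y)\in R$.
\end{proof}

\section{Undecidability via Copying}\label{sec:copying}

The law $x\le\e\vee x^2$ lets us duplicate a factor of a product, provided that we can also handle its deletion. In this section, we use it to assemble a solution of Post's correspondence problem one letter at a time. A deletion will always be recognizable from the leftmost factor that remains.

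An \emph{instance} over $\Sigma$ is a pair of monoid homomorphisms $g_0,g_1\colon\Sigma^*\to\Gamma^*$, where $\Gamma$ is a finite alphabet. A \emph{solution} is a non-empty word $w$ with $g_0(w)=g_1(w)$. For any fixed $\Sigma$ with at least seven letters, it is undecidable whether an instance has a solution~\cite{MS05}.

Fix an instance. Throughout this section, $\sigma$ ranges over $\Sigma$, $\gamma$ over $\Gamma$, and $j$ over $\{0,1\}$, while the index $i$ is read modulo $2$. We use the variables $c$, $y$, $d_i$, $z_j$, $x_{\sigma,i}$, and $v_{\gamma,j}$. For $u=\gamma_1\cdots\gamma_l\in\Gamma^*$, let $v_j(u)=v_{\gamma_1,j}\cdots v_{\gamma_l,j}$, where the empty product is $\e$. Define the terms
\begin{align*}
t&=c\ld c,\\
q&=t\wedge z_0\wedge z_1,\\
a_{\sigma,i}&=t\wedge x_{\sigma,i}\wedge\textstyle\bigwedge_j z_j/\bigl(z_j\,v_j(g_j(\sigma))\bigr),\\
b_\sigma&=t\wedge y\wedge\textstyle\bigwedge_j v_j(g_{1-j}(\sigma)),\\
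r_i&=\textstyle\bigvee_\sigma a_{\sigma,i}\,t,\\
\ell_{\sigma,i}&=(b_\sigma a_{\sigma,i+1})\ld(b_\sigma d_{i+1}\vee r_i),\\
\theta&=t\wedge\textstyle\bigwedge_i\bigl((qt\vee\bigvee_\sigma\ell_{\sigma,i})\ld d_i\bigr),\\
s_\sigma&=a_{\sigma,1}\,q\,b_\sigma\,a_{\sigma,1}\,q,
\end{align*}
and let $(E_\sigma)$ be the equation
\[
s_\sigma\theta\le s_\sigma\vee d_1.
\]
The residuals in $a_{\sigma,i}$ encode grammar productions, in the manner familiar from categorial grammar.

\begin{prop}\label{prop:fd-sound}
If the instance has a solution $\sigma_1\cdots\sigma_n$, then $(E_{\sigma_1})$ holds in every residuated lattice satisfying $x\le\e\vee x^2$.
\end{prop}

\begin{proof}
Fix an assignment in such an algebra and identify terms with their values. For $1\le k\le n$, let
\[
A_k=a_{\sigma_k,k}\cdots a_{\sigma_1,1}\,q\quad\text{and}\quad B_k=b_{\sigma_1}\cdots b_{\sigma_k}.
\]
These elements and $\theta$ lie below $t$, and hence so do all their products. We prove by downward induction on $k$ that
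\begin{equation}\label{eq:claim}
A_kB_kA_k\,t\,\theta^{\,n-k+1}\le d_k.
\end{equation}

For $k=n$, write $w=\sigma_1\cdots\sigma_n$. Since $w$ is a solution, we have for each $j$,
\[
B_n\le v_j(g_{1-j}(w))=v_j(g_j(\sigma_1))\cdots v_j(g_j(\sigma_n)).
\]
Also $q\le z_j$ and $a_{\sigma,i}\,z_j\,v_j(g_j(\sigma))\le z_j$. Applying the last inequality $n$ times, from the middle outwards, yields $A_nB_n\le z_j$. Hence $A_nB_n\le q$, and $A_nB_nA_nt\theta\le qt\theta\le d_n$.

Now let $k<n$, and assume \eqref{eq:claim} for $k+1$. Put $a=a_{\sigma_{k+1},k+1}$, $b=b_{\sigma_{k+1}}$, and $f=baA_kB_k$. Then
\[
f^2=b\,A_{k+1}B_{k+1}A_{k+1}\,B_k.
\]
Using $f\le\e\vee f^2$ and the induction hypothesis, we obtain
\begin{align*}
ba\,A_kB_kA_k\,t\,\theta^{\,n-k}
&\le A_k\,t\,\theta^{\,n-k}\vee b\,A_{k+1}B_{k+1}A_{k+1}\,(B_kA_kt)\,\theta^{\,n-k}\\
&\le r_k\vee b\,d_{k+1}.
\end{align*}
So $A_kB_kA_kt\theta^{\,n-k}\le\ell_{\sigma_{k+1},k}$, and multiplying on the right by $\theta$ gives \eqref{eq:claim}.

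Finally, $s=s_{\sigma_1}$ equals $A_1B_1A_1$, so $s\theta^{2^n}\le st\theta^n\le d_1$. By Lemma~\ref{lem:laws}(c), we conclude that $s\theta\le s\vee s\theta^{2^n}\le s\vee d_1$.
\end{proof}

\begin{runexa}
Let $\Sigma=\{1,2\}$ and
\[
g_0(1)=\alpha,\qquad g_0(2)=\beta\beta,\qquad g_1(1)=\alpha\beta,\qquad g_1(2)=\beta.
\]
The word $12$ is a solution. In the only induction step, $b_2a_{2,0}$ is placed in front of $s_1$, and the factor $f=b_2a_{2,0}a_{1,1}qb_1$ is deleted or duplicated. Deletion leaves a product beginning with $a_{1,1}$, which lies below $r_1$. Duplication brings the second copy of $b_2$ next to $b_1$, creating the factor $a_{2,0}a_{1,1}qb_1b_2\le q$.
\end{runexa}

For the converse, we define an assignment in $\m W^\Sigma$. Let $N=2+\max_{\sigma,j}|g_j(\sigma)|$ and $p_k=N(k+1)$ for $k\in\omega$. Consider a word $w=\tau_1\cdots\tau_n$. For each $j$, we form the \emph{$j$th track of $w$} by writing, for $1\le k\le n$, the letters of $g_{1-j}(\tau_k)$ on the consecutive numbers $p_{k-1}+1,p_{k-1}+2,\dots$. These numbers are smaller than $p_k$, so the track, read in increasing order, spells $g_{1-j}(w)$. Define
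\begin{align*}
c^w&=\bot,\\
y^w&=\textstyle\bigvee\{\step{p_k}{p_{k-1}+1}\mid k\ge1\},\\
x_{\sigma,i}^w&=\textstyle\bigvee\{\step{p_{k-1}}{p_k}\mid1\le k\le n,\ \tau_k=\sigma,\ k\equiv i\},\\
v_{\gamma,j}^w&=\textstyle\bigvee\{\step{m+1}{m}\mid m\text{ carries $\gamma$ on the $j$th track of }w\},\\
d_i^w&=\step1{p_k-1},\quad\text{where $k\in\{n,n+1\}$ and $k\equiv i$}.
\end{align*}
Each of these is order-preserving in $w$. Next, let $o$ be the constant map with value $\step{p_0}{p_0}$. Let $X_\sigma=x_{\sigma,0}\vee x_{\sigma,1}$, and let $X_u=X_{\rho_m}\cdots X_{\rho_1}$ for $u=\rho_1\cdots\rho_m\in\Sigma^*$. We complete the assignment by setting
\[
z_j=\bigvee_{u\in\Sigma^*}X_u\,o\,v_j(g_j(u)).
\]
Under this assignment, $t$ is the greatest element and $o\le q$. Moreover, $X_\sigma z_jv_j(g_j(\sigma))\le z_j$, so $a_{\sigma,i}=x_{\sigma,i}$.

Order-preserving maps can compare words only up to insertions and omissions of letters, as in the Post embedding problem of~\cite{CS07}. This is why there are two tracks. We write $u\sqsubseteq w$ if $u$ is a subsequence of $w$.

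\begin{lem}\label{lem:subword}
Let $w$ be a word of length $n\ge1$. If $z_j^w(\omega)\ge p_n$, then $g_j(w)\sqsubseteq g_{1-j}(w)$. Hence, if $w$ is not a solution, then $q^w(\omega)<p_n$.
\end{lem}

\begin{proof}
Write $w=\tau_1\cdots\tau_n$. Since $p_n$ is finite, some joinand of $z_j^w$ has value at least $p_n$ at $\omega$. That is, there is a $u\in\Sigma^*$ with
\[
X_u^w(p_0)\ge p_n\quad\text{and}\quad v_j(g_j(u))^w(\omega)\ge p_0.
\]
For $1\le k\le n$, we have $X_\sigma^w(p_{k-1})\le p_k$, and even $X_\sigma^w(p_{k-1})\le p_{k-1}$ unless $\sigma=\tau_k$. To get from $p_0$ to $p_n$, the word $u$ must therefore contain $\tau_1,\dots,\tau_n$ in this order. So $w\sqsubseteq u$.

The map $v_{\gamma,j}^w$ sends each argument to the greatest smaller number carrying $\gamma$ on the $j$th track, or to $0$ if there is none. The second inequality thus provides occurrences on this track of the letters of $g_j(u)$, from last to first, in strictly decreasing positions. So $g_j(u)\sqsubseteq g_{1-j}(w)$. Since $w\sqsubseteq u$ implies $g_j(w)\sqsubseteq g_j(u)$, the first claim follows.

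If $q^w(\omega)\ge p_n$, then the first claim applies to both values of $j$, and $g_0(w)=g_1(w)$.
\end{proof}

\begin{runexa}
For the instance above, $p_0=4$, $p_1=8$, and $p_2=12$. At $w=1$, track $0$ spells $\alpha\beta$ and track $1$ spells $\alpha$. Here $z_0^w(\omega)=8$, but $z_1^w(\omega)=4$, since $\alpha\beta\not\sqsubseteq\alpha$. At the solution $w=12$, both tracks spell $\alpha\beta\beta$, and $q^w(\omega)=12$.
\end{runexa}

\begin{lem}\label{lem:push}
Let $w$ be a word of length $n\ge1$, and let $k\in\{n,n+1\}$ satisfy $k\equiv i$. Then $\ell_{\sigma,i}^w(\omega)<p_k$.
\end{lem}

\begin{proof}
Extending $w$ can only increase $\ell_{\sigma,i}^w$, so we may assume that $k=n$. We evaluate all terms at $w\sigma$ and omit this superscript.

We have $a_{\sigma,i+1}(p_n)=p_{n+1}$ and $y(p_{n+1})=p_n+1$. The word $g_{1-j}(\sigma)$ is written on the $j$th track strictly between $p_n$ and $p_{n+1}$, so $v_j(g_{1-j}(\sigma))$ sends $p_{n+1}$ to at least $p_n+1$. This also holds if that word is empty. Hence
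\[
(b_\sigma a_{\sigma,i+1})(p_n)=p_n+1.
\]
On the other hand, $(b_\sigma d_{i+1})(\omega)\le y(p_{n+1}-1)\le p_n$. Also $r_i(\omega)\le p_n$, because $n+1\not\equiv i$. Since $b_\sigma a_{\sigma,i+1}\ell_{\sigma,i}\le b_\sigma d_{i+1}\vee r_i$, it follows that $\ell_{\sigma,i}^{w\sigma}(\omega)<p_n$. The same bound then holds at $w$.
\end{proof}

\begin{prop}\label{prop:fd-complete}
If the instance has no solution, then $(E_\sigma)$ fails in $\m W^\Sigma$ for every $\sigma\in\Sigma$.
\end{prop}

\begin{proof}
Let $\Theta\in W^\Sigma$ have value $\bot$ at the empty word and $\top$ elsewhere. By \eqref{eq:top} and Lemmas~\ref{lem:subword} and~\ref{lem:push}, we have $qt\Theta\le d_i$ and $\ell_{\sigma,i}\Theta\le d_i$ for all $\sigma$ and $i$. Hence $\Theta\le\theta$.

Now evaluate at the one-letter word $\sigma$, where $\theta$ has value $\top$. Here
\[
q(p_0)\ge p_0,\qquad a_{\sigma,1}(p_0)=p_1,\qquad b_\sigma(p_1)=p_0+1,
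\]
the last equality being obtained as in Lemma~\ref{lem:push}. So $(s_\sigma\theta)(1)=s_\sigma(\omega)\ge p_1$. On the other hand, each $v_{\gamma,j}$ lies below the identity and $o(1)=0$. So $q(1)=0$, and hence $s_\sigma(1)=0$. Therefore $(s_\sigma\vee d_1)(1)=p_1-1<(s_\sigma\theta)(1)$.
\end{proof}

Consider any class of residuated lattices that contains $\m W^\Sigma$ and satisfies $x\le\e\vee x^2$. By Propositions~\ref{prop:fd-sound} and~\ref{prop:fd-complete}, an instance over $\Sigma$ has a solution if, and only if, this class satisfies one of the finitely many equations $(E_\sigma)$. Together with Lemma~\ref{lem:laws}(b), this yields:

\begin{thm}\label{thm:fd}
The equational theory of fully distributive residuated lattices is undecidable. More generally, if $\Sigma$ has at least seven letters, then every class of residuated lattices that contains $\m W^\Sigma$ and satisfies $x\le\e\vee x^2$ has an undecidable equational theory.
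\end{thm}

\section{Undecidability via Prelinearity}\label{sec:prelinear}

The algebra $\m W^\Sigma$ is not prelinear when $\Sigma$ has two or more letters, so it cannot serve as a counterexample in the involutive case. We now exploit prelinearity itself. It allows a factor $u$ to be replaced by $v$ at the cost of an error term containing $u/v$. We will bound all these errors, in all the contexts that arise, by one term, and then construct an algebra in which this term is small.

We rely on the theorem of Bludov and Glass~\cite[Theorem~A]{BG12} that there is a finitely presented group $G$ with an undecidable word problem that admits a total order invariant under multiplication on both sides. Fix such an order and a finite monoid presentation of $G$ on an alphabet $\Delta$, in which no relation has both sides empty.

Take new letters $\#$, $\hd$, and $\ct$, and let $\Delta_\#=\Delta\cup\{\#\}$. Consider the following rewriting \emph{rules}, each taken in both directions:
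\begin{align*}
u\#^{|v|}&\leftrightarrow v\#^{|u|}&&\text{for each defining relation $u=v$,}\\
a\#&\leftrightarrow\#a&&\text{for each }a\in\Delta,\\
\hd&\leftrightarrow\#\hd\ct.
\end{align*}
A \emph{configuration} is a word in $\Delta_\#^*\,\hd\,\ct^*$. The rules transform configurations into configurations.

\begin{lem}\label{lem:rewrite}
If $s\in\Delta^*$ represents the identity of $G$, then $s\hd$ and $\#^{|s|}\hd$ can be rewritten into each other.
\end{lem}

\begin{proof}
Let $s=s_0,\dots,s_m$ be a derivation of the empty word using the defining relations. Choose $L$ larger than $|s_i|+|uv|$ for every $i$ and every relation $u=v$. The third rule turns $s\hd$ into $s\#^{L-|s|}\hd\ct^{L-|s|}$. The first two rules turn $s_i\#^{L-|s_i|}$ into $s_{i+1}\#^{L-|s_{i+1}|}$: we move the required copies of $\#$ next to the factor being replaced, apply the padded relation, and move the resulting copies back. We arrive at $\#^L\hd\ct^{L-|s|}$, which the third rule reduces to $\#^{|s|}\hd$.
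\end{proof}

Take variables $c$, $d$, and $x_a$ for each letter $a$. Let $t=c\ld c$ and $p=t\wedge(d\ld d)$, so that $\e\le p=pp\le t$ in every residuated lattice. Define
\[
\hat a=x_a\wedge t\quad(a\in\Delta_\#),\qquad\hat\hd=x_\hd,\qquad\hat\ct=x_\ct\wedge\e.
\]
For a non-empty word $w=a_1\cdots a_k$, let
\[
w^-=\hat a_1\,p\,\hat a_2\,p\cdots p\,\hat a_k\quad\text{and}\quad w^+=w^-p.
\]
For the empty word, let $w^+=\e$. The map $w\mapsto w^+$ turns concatenation into multiplication. The error term is the following finite join over all rules:
\[
r=\bigvee_{u\to v}t\,(u^-/v^+)\,t\,x_\hd\,p.
\]
For $s\in\Delta^*$, let $(F_s)$ be the equation
\[
(s\hd)^+\vee r\approx(\#^{|s|}\hd)^+\vee r.
\]

\begin{prop}\label{prop:inv-sound}
If $s$ represents the identity of $G$, then $(F_s)$ holds in every prelinear residuated lattice.
\end{prop}

\begin{proof}
Let $u\to v$ be a rule. Multiplying $\e\le(v^+/u^-)\vee(u^-/v^+)$ on the right by $u^+=u^-p$, and using $v^+p=v^+$, gives
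\[
u^+\le v^+\vee(u^-/v^+)\,u^+.
\]
Suppose that $w_1uw_2$ is a configuration. Since $u$ does not begin with $\ct$, the word $w_1$ lies in $\Delta_\#^*$ and $uw_2$ is a configuration. Hence $w_1^+\le t$ and $(uw_2)^+\le t\,x_\hd\,p$. It follows that
\[
(w_1uw_2)^+\le(w_1vw_2)^+\vee r.
\]
As the rules are symmetric, rewriting a configuration $w$ leaves $w^+\vee r$ unchanged. Now apply Lemma~\ref{lem:rewrite}.
\end{proof}

The purpose of the padding letter $\#$ and the counter $\ct$ is to obtain property (c) of the next lemma.

\begin{lem}\label{lem:monoid}
There exist a totally ordered monoid $M$, whose multiplication is strictly order-preserving in each argument, and a homomorphism $\pi$ from $(\Delta_\#\cup\{\hd,\ct\})^*$ onto $M$ such that:
\begin{enumerate}
\item[(a)] $\pi(u)=\pi(v)$ for each rule $u\to v$;
\item[(b)] $\pi(w)<1$ if, and only if, $w$ contains $\hd$ or $\ct$;
\item[(c)] if $m<1$, then $m_1mm_2<1$ for all $m_1,m_2\in M$;
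\item[(d)] if $s\in\Delta^*$ does not represent the identity of $G$, then $\pi(s\hd)\ne\pi(\#^{|s|}\hd)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define a monoid structure on $\omega\times\mathbb Z[X]\times G$ by
\[
(k_1,f_1,h_1)(k_2,f_2,h_2)=(k_1+k_2,\ X^{k_2}f_1+f_2,\ h_1h_2).
\]
Order this set lexicographically. Here $\omega$ carries the reverse of its usual order, and a polynomial is positive if its leading coefficient is positive. Multiplication is then strictly order-preserving in each argument. Writing $\bar a$ for the element of $G$ represented by $a\in\Delta$, let
\[
\pi(a)=(0,1,\bar a),\quad\pi(\#)=(0,1,1),\quad\pi(\hd)=(1,0,1),\quad\pi(\ct)=(0,-X,1),
\]
and let $M$ be the image of $\pi$.

For the first two kinds of rule, the two sides have the same length and the same value in $G$. For the third, $\pi(\#\hd\ct)=(1,X-X,1)=\pi(\hd)$. This proves (a).

If $w$ contains $\hd$, then the first coordinate of $\pi(w)$ is non-zero, so $\pi(w)<1$. Otherwise, the first coordinate is $0$ and the second is $i-jX$, where $j$ counts the occurrences of $\ct$ and $i$ counts the other letters. If $j>0$, this polynomial is negative. If $j=0$, then it is positive or $w$ is empty. This proves (b), and (c) follows because $\pi$ is onto. For (d), compare the third coordinates.
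\end{proof}

Let $B$ be the chain ${-}<0<{+}$, made into a monoid with unit $0$ by setting $bc=c$ whenever $c\ne0$. Its multiplication is order-preserving. Since multiplication in $M$ is strictly order-preserving, the product monoid $M\times B$ is a totally ordered monoid under the lexicographic order. Its down-sets form a complete chain, and the product $Y\cdot Z=\dn\{yz\mid y\in Y,\ z\in Z\}$ distributes over unions. We obtain a residuated chain $\m C$, and identify each member of $M\times B$ with its principal down-set.

\begin{prop}\label{prop:inv-complete}
If $s$ does not represent the identity of $G$, then $(F_s)$ fails in $\m C$.
\end{prop}

\begin{proof}
Assign $\emptyset$ to $c$, $(1,+)$ to $d$, and $(\pi(a),-)$ to each $x_a$. By Lemma~\ref{lem:laws}(a), $t$ is the greatest element and $p=(1,+)$. Since $\pi(\ct)<1$, each $\hat a$ has the same value as $x_a$. Hence for every non-empty word $w$,
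\[
w^-=(\pi(w),-)\quad\text{and}\quad w^+=(\pi(w),+).
\]

Let $u\to v$ be a rule and $(m,b)\in u^-/v^+$. Then $(m\pi(v),+)\le(\pi(u),-)$, so $m\pi(v)<\pi(u)=\pi(v)$, and therefore $m<1$. By Lemma~\ref{lem:monoid}(c), every member of $t(u^-/v^+)t$ also has first coordinate less than $1$. So every member of $r$ has first coordinate less than $\pi(\hd)$.

Both $\pi(s\hd)$ and $\pi(\#^{|s|}\hd)$ are at least $\pi(\hd)$. The two sides of $(F_s)$ therefore evaluate to $(\pi(s\hd),+)$ and $(\pi(\#^{|s|}\hd),+)$, and these differ by Lemma~\ref{lem:monoid}(d).
\end{proof}

It remains to add an involution. We use a version of the well-known rotation construction (see~\cite{Jen03,GR04}).

\begin{lem}\label{lem:rotation}
The residuated chain $\m C$ embeds into an involutive residuated chain $\m C^*$ satisfying $\e'\le\e$.
\end{lem}

\begin{proof}
Place an order-reversed copy $\{a'\mid a\in C\}$ of $C$ below $C$, and let $'$ exchange $a$ and $a'$. Writing $\top$ for the greatest element of $C$, extend the multiplication by
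\[
a\cdot b'=(b/a)',\qquad b'\cdot a=(a\ld b)',\qquad a'\cdot b'=\top'\qquad(a,b\in C).
\]
The element $\e$ remains a unit. For a triple with one primed factor, associativity follows from the identities
\[
(b/c)/a=b/(ac),\qquad c\ld(a\ld b)=(ac)\ld b,\qquad c\ld(b/a)=(c\ld b)/a.
\]
For a triple with at least two primed factors, both bracketings give $\top'$, since $\top/a=a\ld\top=\top$.

We check \eqref{eq:inv}. For two unprimed elements both sides are false, and for two primed elements both are true. For the pairs $(a,b')$ and $(b',a)$, both sides are equivalent to $a\le b$. So $\m C^*$ is an involutive residuated chain. Its residuals $(b'a)'$ and $(ab')'$ agree on $C$ with those of $\m C$, and $\e'<\e$.
\end{proof}

By Lemma~\ref{lem:laws}(d), Lemma~\ref{lem:rotation}, and Propositions~\ref{prop:inv-sound} and~\ref{prop:inv-complete}, the map $s\mapsto(F_s)$ reduces the word problem of $G$ to each of the following theories.

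\begin{thm}\label{thm:inv}
The equational theory of fully distributive involutive residuated lattices is undecidable, and it remains so when the axiom $\e'\le\e$ is added. More generally, every class of prelinear residuated lattices containing $\m C$, and every class of prelinear involutive residuated lattices containing $\m C^*$, has an undecidable equational theory.
\end{thm}

\section{Decidability via Finite Width}\label{sec:width}

We turn to the algebras $\Mon(P)$. The \emph{width} of $P$ is the supremum of the sizes of its finite antichains, and $\Down(P)$ denotes its lattice of down-sets.

The negative half of the dichotomy is another argument with an error term. It adapts the classical interpretation of semigroup word problems in relation algebras, which goes back to Tarski, to a language without complements. We use Gurevich's theorem~\cite{Gur66,GL84}: no decidable set of semigroup quasiequations contains all those valid in every semigroup while excluding all those that fail in some finite semigroup.

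\begin{prop}\label{prop:wide}
Let $\mathcal K$ be a class of posets whose widths have no finite bound. Then the equational theory of $\{\Mon(P)\mid P\in\mathcal K\}$ is undecidable.
\end{prop}

\begin{proof}
Let $\varphi$ be a semigroup quasiequation with premises $u_i\approx v_i$ and conclusion $u\approx v$. We may assume that the set of premises is symmetric. Take new variables $c$ and $z$, and let $t=c\ld c$. For a word $w$, let $\bar w$ be obtained by replacing each variable $x$ by $x\wedge t$. Let $a$ be the join of $\bar z$ and all $\bar x$ with $x$ occurring in $\varphi$. Put $\eta_i=\e\wedge(\bar u_i\ld\bar v_i)'$, and consider the equation
\begin{equation}\label{eq:wide}
\bar u\bar z\le\bar v\bar z\vee\textstyle\bigvee_it\,a\,\eta_i\,a\,t.
\end{equation}

By Lemma~\ref{lem:em}, every $\Mon(P)$ satisfies $\bar u_i\le\bar v_i\vee\bar u_i\eta_i$. Hence, for any possibly empty words $w_1,w_2$ in the variables of $\varphi$, it satisfies
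\[
\bar w_1\bar u_i\bar w_2\bar z\le\bar w_1\bar v_i\bar w_2\bar z\vee t\,a\,\eta_i\,a\,t.
\]
If $\varphi$ is valid in all semigroups, then $u$ can be rewritten into $v$ using the premises, so \eqref{eq:wide} holds in every $\Mon(P)$.

Suppose instead that $\varphi$ fails in a finite semigroup $S$ under an assignment $h$. We may assume that $S$ is a monoid, and identify its underlying set with an antichain of some $P\in\mathcal K$. For $m\in S$, let
\[
R_m=\{(x,y)\mid x\le n\text{ and }nm\le y\text{ for some }n\in S\}.
\]
Since $S$ is an antichain, $R_mR_{n}=R_{mn}$, and $(1,m)\in R_n$ holds exactly when $m=n$. Assign $\emptyset$ to $c$, $R_1$ to $z$, and $R_{h(x)}$ to every other variable $x$. Then $\bar u_i=\bar v_i$, so $\eta_i$ is contained in $\e\wedge\e'$, which is the strict order of $P$. Using again that $S$ is an antichain, we get $a\eta_ia=\emptyset$. So \eqref{eq:wide} becomes $R_{h(u)}\subseteq R_{h(v)}$, which is false.

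A decision procedure for the equational theory would thus contradict Gurevich's theorem.
\end{proof}

For the positive half, fix $k\ge1$ and a countable poset $P$ of width at most $k$. By Dilworth's theorem~\cite{Dil50}, $P$ is a union of chains $C_1,\dots,C_k$. We use $D,E,F$ for down-sets and $U,V$ for up-sets. An \emph{ideal} is a non-empty up-directed down-set, and a \emph{filter} is defined dually. Every down-set $D$ is a union of at most $k$ ideals, namely the non-empty sets $\dn(D\cap C_i)$, and dually for up-sets.

The diagrams of~\cite{GGMS24} describe a time warp by finitely many values and its behaviour at $\omega$. In their place, we use three kinds of \emph{assertion} about a monotone relation $R$:
\begin{align*}
\All(R;D,U)&:\quad x\mathrel Ry\text{ for all $x\in D$ and all $y\in U$;}\\
\Dom(R;D,E)&:\quad\text{for each $x\in D$, there is a $y\in E$ with }x\mathrel Ry;\\
\Ran(R;V,U)&:\quad\text{for each $y\in U$, there is an $x\in V$ with }x\mathrel Ry.
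\end{align*}
An assertion is \emph{prime} if its down-set parameters are ideals and its up-set parameters are filters. We also need the dual product $R+S=(S'R')'$. It relates $x$ to $y$ when every $z$ satisfies $x\mathrel Rz$ or $z\mathrel Sy$.

Reversing the order of $P$ and taking converse relations exchanges $\Dom$ with $\Ran$ and reverses both products. We therefore state the next two lemmas only for $\All$ and $\Dom$, and use their mirror images for $\Ran$.

\begin{lem}\label{lem:split}
Let $R$ and $S$ be monotone relations.
\begin{enumerate}
\item[(a)] $\All(R;D,U)$ holds if, and only if, $D$ is a union of at most $k$ ideals $D_i$ and $U$ is a union of at most $k$ filters $U_j$ such that $\All(R;D_i,U_j)$ holds for all $i,j$.
\item[(b)] $\Dom(R;D,E)$ holds if, and only if, $D$ is a union of at most $k$ ideals $D_i$, each satisfying $\Dom(R;D_i,E_i)$ for some ideal $E_i\subseteq E$.
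\item[(c)] A prime assertion holds of $R\cap S$ exactly when it holds of both $R$ and $S$. It holds of $R\cup S$ exactly when it holds of at least one of them.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) and the right-to-left direction of (b) are clear. For the other direction, write $D$ and $E$ as unions of at most $k$ ideals $D_i$ and $E_j$. Suppose that for some $i$, every $\Dom(R;D_i,E_j)$ fails. Choose $x_j\in D_i$ related to no member of $E_j$. An upper bound in $D_i$ of these points is related to no member of $E$, so $\Dom(R;D,E)$ fails.

In (c), a witness for $R\cap S$ in a $\Dom$ assertion is obtained as an upper bound in $E$ of witnesses for $R$ and $S$. A counterexample for $R\cup S$ is obtained from counterexamples for $R$ and $S$ by taking an upper bound in $D$ and, in the case of $\All$, a lower bound in $U$. The remaining implications are immediate.
\end{proof}

\begin{lem}\label{lem:products}
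Let $R$ and $S$ be monotone relations, $D$ and $E$ ideals, and $U$ a filter.
\begin{enumerate}
\item[(a)] $\Dom(RS;D,E)$ holds if, and only if, some $F$ satisfies $\Dom(R;D,F)$ and $\Dom(S;F,E)$.
\item[(b)] $\All(R+S;D,U)$ holds if, and only if, some $F$ satisfies $\All(R;D,P\setminus F)$ and $\All(S;F,U)$.
\item[(c)] $\All(RS;D,U)$ holds if, and only if, either some $F$ satisfies $\Dom(R;D,F)$ and $\All(S;F,U)$, or some $V$ satisfies $\All(R;D,V)$ and $\Ran(S;V,U)$.
\item[(d)] $\Dom(R+S;D,E)$ holds if, and only if, there exist $y_0\in E$, an up-set $V$, and down-sets $F,F_1,\dots,F_l$, where $0\le l\le k$, such that
\[
\All(R;D,V),\quad\All(S;F,\up y_0),\quad\Dom(R;D,F_i),\quad\Dom(S;F_i,E)
\]
hold for all $i$, and for every choice of points $z_i\in F_i$ there are points $\tilde z_i\in F_i$ with
\begin{equation}\label{eq:cover}
P=V\cup F\cup\textstyle\bigcup_i(\up z_i\cup\dn\tilde z_i).
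\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The right-to-left directions of (a)--(c) follow from the definitions. For the converses, we use the sets
\[
F_U=\{z\mid z\mathrel Sy\text{ for all }y\in U\}\quad\text{and}\quad V_D=\{z\mid x\mathrel Rz\text{ for all }x\in D\}.
\]
In (a), take $F=\{z\mid z\mathrel Sy\text{ for some }y\in E\}$, and in (b), take $F=F_U$.

For (c), assume $\All(RS;D,U)$, and call $z$ a \emph{witness} for $(x,y)$ if $x\mathrel Rz\mathrel Sy$. One of the chains, say $C$, contains a witness for every pair in $D\times U$. Otherwise, choose for each $i$ a pair $(x_i,y_i)$ without a witness in $C_i$. Then an upper bound of the $x_i$ in $D$ and a lower bound of the $y_i$ in $U$ would form a pair with no witness at all.

Suppose that both $\Dom(R;D,F_U)$ and $\Ran(S;V_D,U)$ fail, at $x_0\in D$ and $y_0\in U$ respectively. A witness $z\in C$ for $(x_0,y_0)$ then lies in neither $F_U$ nor $V_D$. So there are $x\in D$ and $y\in U$ with $(x,z)\notin R$ and $(z,y)\notin S$. By monotonicity, a witness in $C$ for $(x,y)$ can be neither below nor above $z$, a contradiction. Hence $F=F_U$ or $V=V_D$ is as required.

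For (d), assume first that the stated data exist, and let $x\in D$. Choose $z_i\in F_i$ with $x\mathrel Rz_i$, then $\tilde z_i$ as in \eqref{eq:cover}, and then $y_i\in E$ with $\tilde z_i\mathrel Sy_i$. Let $y\in E$ be an upper bound of $y_0,\dots,y_l$. Every $z\in V\cup\bigcup_i\up z_i$ satisfies $x\mathrel Rz$, and every $z\in F\cup\bigcup_i\dn\tilde z_i$ satisfies $z\mathrel Sy$. So $(x,y)\in R+S$.

Conversely, assume $\Dom(R+S;D,E)$. Let $V=V_D$ and $N_j=C_j\setminus V$. Call $j$ \emph{bounded} if some $x\in D$ is $R$-related to no member of $N_j$. In that case, the assumption applied to $x$ gives a single point of $E$ to which all of $N_j$ is $S$-related. Let $y_0\in E$ be an upper bound of these points, and let $F$ be the union of the sets $\dn N_j$ with $j$ bounded. Then $\All(S;F,\up y_0)$ holds.

Let $F_1,\dots,F_l$ list the sets $\dn N_j$ for the remaining indices $j$. By definition, $\Dom(R;D,F_i)$ holds. Each $z\in N_j$ satisfies $(x,z)\notin R$ for some $x\in D$, and hence $z\mathrel Sy$ for some $y\in E$. So $\Dom(S;F_i,E)$ also holds. Finally, given $z_i\in F_i=\dn N_j$, choose $\tilde z_i\in N_j$ above $z_i$. Every member of $C_j$ is comparable with $\tilde z_i$, so $C_j\subseteq\up z_i\cup\dn\tilde z_i$. The chains with a bounded index are contained in $V\cup F$, and \eqref{eq:cover} follows.
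\end{proof}

Call a condition on points, down-sets, and up-sets \emph{elementary} if it is expressed by a first-order formula about $\le$ and $\in$, with quantifiers over these three sorts. Any such formula translates into a first-order formula about the lattice $\Down(P)$. Up-sets are represented by their complements. Points are represented by the principal down-sets, which are precisely the elements of $\Down(P)$ that have a greatest element strictly below them.

All the side conditions in the last two lemmas are elementary, and none of them mentions the chains $C_i$. The next lemma removes the quantifiers over relations.

\begin{lem}\label{lem:eliminate}
Consider finitely many prime assertions about $R$ and $R'$. The existence of a monotone relation $R$ satisfying them is equivalent to an elementary condition on their parameters. This condition can be computed from the form of the assertions.
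\end{lem}

\begin{proof}
Order $P\times P$ by setting $(x,y)\preceq(x_1,y_1)$ if $x\le x_1$ and $y_1\le y$. The monotone relations are the down-sets of $\preceq$.

An assertion about $R$ says that $R$ meets each set in a certain family. These sets have the form $\{(x,y)\}$, $\{x\}\times E$, or $V\times\{y\}$, and we call them \emph{positive demands}. By primeness, they are non-empty and down-directed for $\preceq$. An assertion about $R'$ says that the complement of $R$ meets the converses of such sets. We call these converses \emph{negative demands}; they are non-empty and up-directed.

Call a member $\alpha$ of a positive demand \emph{safe} if every negative demand contains some $\beta\not\preceq\alpha$. Dually, call a member $\beta$ of a negative demand \emph{safe} if every positive demand contains some $\alpha$ with $\beta\not\preceq\alpha$. We claim that $R$ exists if, and only if, every demand has a safe member. This condition is elementary, since each demand is specified by a parameter and a point, or by two points.

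If $R$ exists, then a member of a positive demand lying in $R$ is safe, as is a member of a negative demand lying outside $R$.

Conversely, suppose that every demand has a safe member. Since $P$ is countable, we can enumerate the demands. We choose a safe member of each in turn, so that $\beta\not\preceq\alpha$ whenever $\alpha$ is chosen for a positive demand and $\beta$ for a negative one. At a positive demand $Z$, take a safe $\alpha_0\in Z$. For each of the finitely many earlier negative choices $\beta$, safety of $\beta$ gives an $\alpha_\beta\in Z$ with $\beta\not\preceq\alpha_\beta$. Choose a lower bound in $Z$ of $\alpha_0$ and all the $\alpha_\beta$. It is safe and lies above no earlier negative choice. Negative demands are treated dually. The down-set generated by the positive choices is the required relation.
\end{proof}

\begin{prop}\label{prop:narrow}
There is an algorithm that, given $k\ge1$ and an equation $\varepsilon$, produces a first-order sentence $\psi$ in the language of lattices such that for every countable poset $P$ of width at most $k$,
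\[
\Mon(P)\models\varepsilon\iff\Down(P)\models\psi.
\]
\end{prop}

\begin{proof}
It suffices to treat $s\le t$. This equation fails exactly when some assignment and some points $x,y$ satisfy
\[
\All(s;\dn x,\up y)\quad\text{and}\quad\All(t';\dn y,\up x).
\]
Pushing the involution inwards, we may assume that $s$ and $t'$ are built by $\wedge$, $\vee$, $\cdot$, and $+$ from $\e$, $\e'$, variables, and primed variables.

Lemma~\ref{lem:split}(a),(b) reduces any assertion about a term to prime assertions about that term. Lemmas~\ref{lem:split}(c) and~\ref{lem:products} reduce prime assertions about a compound term to assertions about its immediate subterms. Assertions about $\e$ and $\e'$ are already elementary. All these reductions combine assertions and elementary conditions using only conjunctions, disjunctions, and existential quantifiers.

We thus obtain a finite disjunction of existentially quantified conjunctions. Each conjunction consists of assertions about variables and primed variables, together with elementary conditions that ensure, in particular, that these assertions are prime. Once the parameters are fixed, distinct variables are constrained independently. So Lemma~\ref{lem:eliminate}, applied to each variable, eliminates the quantification over assignments. Let $\psi$ be the translation of the negation of the resulting sentence. The construction depends only on $k$ and the equation.
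\end{proof}

Propositions~\ref{prop:wide} and~\ref{prop:narrow} together give the dichotomy.

\begin{thm}\label{thm:width}
Let $\mathcal K$ be a class of countable posets such that $\{\Down(P)\mid P\in\mathcal K\}$ has a decidable first-order theory. Then $\{\Mon(P)\mid P\in\mathcal K\}$ has a decidable equational theory if, and only if, the widths of the members of $\mathcal K$ have a finite bound.
\end{thm}

The hypothesis holds whenever $\mathcal K$ has a decidable monadic second-order theory. By Rabin's theorem~\cite{Rab69}, the equational theory of $\Mon(P)$ is therefore decidable when $P$ is $\mathbb Z$, $\mathbb Q$, a finite disjoint union of copies of $\omega$, or the product of $\omega$ with a finite poset. By Proposition~\ref{prop:wide}, it is undecidable when $P$ is the infinite binary tree. It is also undecidable for $\omega\times\omega$, although this poset has no infinite antichain.

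\begin{cor}
For each $k\ge1$, the class of all algebras $\Mon(P)$ with $P$ of width at most $k$ has a decidable equational theory.
\end{cor}

\begin{proof}
The failure of an equation under an assignment is a first-order property of $P$ expanded by the assigned relations. By the L\"owenheim--Skolem theorem, we need only consider countable posets.

Let $\mathcal K$ consist of the disjoint unions of at most $k$ countable chains. Its members arise by partitioning a countable chain into at most $k$ parts and keeping only the comparabilities within each part. The monadic second-order theory of countable chains is decidable~\cite{Rab69}, so Theorem~\ref{thm:width} applies to $\mathcal K$.

For $Q\in\mathcal K$, the values of $p=c\ld c$ in $\Mon(Q)$ are exactly the preorders containing the order of $Q$. By Dilworth's theorem, the resulting quotient posets $Q/p$ are, up to isomorphism, the countable posets of width at most $k$. The relations $pRp$ are precisely those that are monotone with respect to $p$. They are closed under $\wedge$, $\vee$, $\cdot$, and $'$, and with unit $p$ they form a copy of $\Mon(Q/p)$. So it suffices to express the given equation without residuals, replace $\e$ by $p$ and each variable $x$ by $pxp$, where $c$ is a new variable, and decide the result over $\mathcal K$.
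\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

The decidability of the time warp algebra extends to time scales of finite width, under the hypotheses of Theorem~\ref{thm:width}, but not to the varieties defined by its distributive laws. We close with some consequences and remaining questions.

\subsection*{Finite models and normal forms}

A finitely axiomatized variety with the finite model property has a decidable equational theory. Hence neither fully distributive residuated lattices nor their involutive counterparts have this property. In the involutive case, the normal form of~\cite[Lemma~2.1]{GGMS24} reduces every equation to finitely many of the form $\e\le t_1\vee\dots\vee t_n$, where the $t_i$ contain no lattice operations. By Theorem~\ref{thm:inv}, validity in the variety is undecidable already for these equations.

\subsection*{Commutativity}

Both reductions depend on the order of factors, and we leave the commutative fully distributive case open. Theorem~\ref{thm:fd} covers the variety of all residuated lattices satisfying $x\le\e\vee x^2$. The corresponding commutative problem is an instance of a question posed in~\cite{GGRS25}. It would also be interesting to know whether the tree in the definition of $\m W^\Sigma$ can be replaced by $\omega$, that is, whether increasing sequences of time warps already have an undecidable equational theory.

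\subsection*{Other time scales and constants}

In the proof of Proposition~\ref{prop:narrow}, the only fact used about $\e$ is that assertions about it are elementary. The proposition therefore remains true if we add constants for monotone relations defined by elementary conditions, such as fixed delays between finitely many clocks. Countability was used only in Lemma~\ref{lem:eliminate}. For an individual uncountable poset, we expect that the cofinalities of ideals and filters must also be taken into account. Distributors over categories that are not posets remain to be investigated.

\end{document}
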